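\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\msd}{\operatorname{msd}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Computing the apparent distance of an abelian code\\ in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bernal, Bueno-Carre\~no and Sim\'on computed the minimum apparent distance of a matrix with a number of evaluations that is linear in its number of orbits. For three or more variables they gave a branching procedure with no such estimate. We prove the linear bound for every number $s$ of variables, and also for the strong apparent distance and its extensions by defining set bounds. We then compute the minimum (strong) apparent distance of a hypermatrix with $n$ entries in time $O(s2^sn)$, which is optimal for fixed $s$. Uniformly in $s$, the time is $n^{\rho+o(1)}$, where $\rho=\log_23$ over fields of odd order and $\rho=\log_34$ over fields of even order. Optimizing over the roots of unity gives the apparent distance of a code of length $n$ in time $n^{2+o(1)}$. Lowering $\rho$ or $2$ would beat exhaustive search for hypercliques or for formulas with clauses of unbounded width, respectively, and monotone circuits cannot lower either exponent. As an application, we bound the dimension of a code in terms of its apparent distance, sharply when the roots of unity lie in the ground field.
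\end{abstract}

\section{Introduction}

The BCH bound reads a lower bound for the minimum distance of a cyclic code off the runs in its defining set. Camion \cite{Camion} carried it over to abelian codes under the name of apparent distance, and Sabin \cite{Sabin} expressed the bivariate case by means of matrices. Once the roots of unity are fixed, Camion's bound is a minimum over $2^\mu-1$ idempotents, where $\mu$ is the number of primitive idempotents in the code.

Bernal, Bueno-Carre\~no and Sim\'on showed that in two variables a chain of at most $\mu$ matrices suffices \cite[Proposition 19 and Remark 20]{BBS}. Their main result \cite[Theorem 22]{BBS} treats $s\ge3$ variables by a recursion in which each term of the chain becomes a family of hypermatrices. It bounds the number of families but not their sizes, and so it gives no polynomial bound. The journal version of that paper applies the method to the strong apparent distance. Bernal, Guerreiro and Sim\'on \cite{BGS} adapt the bivariate algorithm to the $\mathbb B$-apparent distance, which may use any defining set bounds. We know of no better complexity estimate for these bounds, which remain in use \cite{SCM}.

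Our first goal is to remove the restriction to two variables. We write each of these apparent distances as a maximum of weights attached to single entries, and the weights can only grow when other entries are deleted. This brings the problem under the greedy deletion principle for monotone linkage functions, which goes back to Mullat (see \cite{KL,BZ,Eppstein}). A chain of at most $\mu$ hypermatrices then suffices for every $s$ (Theorem~\ref{chain}).

Our second goal is the best running time, since each term of the chain has $n$ entries and $\mu$ may be of order $n$. We show that the whole minimization takes time $O(n)$ for fixed $s$, which is optimal. For arbitrary $s$ it takes time $n^{\rho+o(1)}$ with $\rho\le\log_23$, and the maximum over all roots of unity takes time $n^{2+o(1)}$ (Theorem~\ref{time}). It is natural to ask whether the last two exponents are forced. We do not prove this for unrestricted algorithms. We do give reductions that match both exponents (Theorems~\ref{hard1} and~\ref{hard2}), and they yield unconditional lower bounds for monotone circuits (Corollary~\ref{lower}).

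Section II fixes the notation and Section III introduces the weights. The algorithms are in Section IV and the reductions are in Section V. Section VI gives applications to codes of maximum dimension and to teaching dimension.

\section{Notation and preliminaries}

Throughout, $q$ is a prime power and $r_1,\dots,r_s\ge2$ are integers coprime to $q$. We put $I=\Z_{r_1}\times\dots\times\Z_{r_s}$ and $n=|I|$. We let $p$ be the least prime not dividing $q$, so that $p\in\{2,3\}$ and $r_k\ge p$, and we put $\rho=\log_p(p+1)$.

Only the position of the zeros of a hypermatrix will matter, so we identify it with its support $P\subseteq I$. Its zeros are also called \emph{holes}. The hypercolumn $H_P(k,b)$ consists of the points of $P$ with $x_k=b$, with this coordinate dropped. The \emph{orbit} of $x\in I$ is $Q(x)=\{q^ix:i\ge0\}$, and an \emph{orbits hypermatrix} is a union of orbits. The $q^t$-orbits of \cite{BBS} are covered by replacing $q$ with $q^t$.

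For $b\in S\subseteq\Z_r$, the \emph{gap} $g(S,b)$ is the least $j\ge1$ with $b+j\in S$. We write $g^+(S)=\max_{b\in S}g(S,b)$.

\begin{definition}
A \emph{rule} $\gamma$ assigns a positive integer $\gamma(S,b)$ to each $b\in S\subseteq\Z_r$, in such a way that $\gamma(S,b)\ge\gamma(S',b)$ whenever $b\in S\subseteq S'$. For $P\ne\emptyset$ with $k$-th projection $P_k$, we set
\[
\Delta_\gamma(P)=\max_{1\le k\le s}\ \max_{b\in P_k}\ \gamma(P_k,b)\,\Delta_\gamma(H_P(k,b)),
\]
with the value $1$ in dimension $0$. For an orbits hypermatrix $M\neq\emptyset$, we let $\mad_\gamma(M)$ be the minimum of $\Delta_\gamma(P)$ over the orbits hypermatrices $\emptyset\ne P\subseteq M$.
\end{definition}

The rule $g$ gives the apparent distance $d^*$ of \cite{BBS}, and its minimum is written $\mad$. The rule $g^+$ gives the strong apparent distance $sd^*\ge d^*$, and its minimum is written $\msd$. The $\mathbb B$-apparent distance of \cite{BGS} is obtained when $\gamma(S,b)$ is the best bound that $\mathbb B$ provides for the defining set $\Z_r\setminus S$.

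Let $C$ be a nonzero abelian code, that is, a nonzero ideal of $\F_q[X_1,\dots,X_s]/\langle X_1^{r_1}-1,\dots,X_s^{r_s}-1\rangle$. Fix primitive $r_k$-th roots of unity $\alpha_k$, and let $M$ be the complement of the defining set of $C$ with respect to them. Then $M$ is an orbits hypermatrix and $|M|=\dim C$. Every nonempty orbits hypermatrix arises in this way. Changing the roots replaces $M$ with
\[
M^a=\{x\in I:(a_1x_1,\dots,a_sx_s)\in M\},
\]
where each $a_k$ is a unit of $\Z_{r_k}$. By \cite[Theorems 10 and 12]{BBS} and \cite[Section 5]{BGS}, the numbers
\[
d^*(C)=\max_a\mad(M^a)\qquad\text{and}\qquad sd^*(C)=\max_a\msd(M^a)
\]
are lower bounds for the minimum distance of $C$.

Running times refer to a deterministic RAM with words of $O(\log n)$ bits. The input consists of the $r_k$, the residues of $q$ modulo the $r_k$, and the $n$ entries of $M$.

\section{Apparent distance and weights of entries}

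In this section we unfold the recursion that defines $\Delta_\gamma$.

\begin{definition}
A \emph{flag} of $P$ is a point $x\in P$ together with an ordering of the coordinates. Its sets are
\[
S_k=\{y_k: y\in P,\ y_j=x_j\text{ for every $j$ that precedes }k\},
\]
and its \emph{weight} is the product of the \emph{factors} $\gamma(S_k,x_k)$. We denote by $w_P(x)$ the largest weight of a flag at $x$.
\end{definition}

\begin{lemma}\label{weights}
Let $P\neq\emptyset$.
\begin{enumerate}
\item $\Delta_\gamma(P)=\max_{x\in P}w_P(x)$.
\item If $x\in P\subseteq P'$, then $w_P(x)\ge w_{P'}(x)$.
\item Consider a flag at $x$ and a point $y\in P\setminus\{x\}$. If $k$ is the first coordinate in which they differ, then $S_k$ contains both $x_k$ and $y_k$.
\item If $P\ne I$, then $d^*(P)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A flag is a first coordinate $k$ and a value $b\in P_k$, followed by a flag of $H_P(k,b)$. So (1) follows by induction on $s$. Enlarging $P$ enlarges each $S_k$, which gives (2). Part (3) is immediate from the definition. For (4), there are $x\in P$ and a unit vector $e_k$ with $x+e_k\notin P$, and we take a flag at $x$ in which $k$ comes last.
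\end{proof}

\section{Computing the minimum apparent distance}

\subsection{A single chain of hypermatrices}

The next result extends the bivariate algorithm of \cite{BBS} to every dimension and every rule. We delete heavy entries, with their orbits, instead of whole hypercolumns.

\begin{theorem}\label{chain}
Let $M$ be a union of $\mu\ge1$ orbits and let $\gamma$ be a rule. Put $M_0=M$ and $m_{-1}=\infty$. While $M_i\ne\emptyset$, put $m_i=\min\{m_{i-1},\Delta_\gamma(M_i)\}$, and obtain $M_{i+1}$ from $M_i$ by deleting every orbit that contains a point $x$ with $w_{M_i}(x)\ge m_i$. Then
\[
M=M_0\supsetneq\dots\supsetneq M_l\supsetneq M_{l+1}=\emptyset\qquad\text{with }l<\mu,
\]
and the following statements hold.
\begin{enumerate}
\item If $\emptyset\ne P\subseteq M$ is an orbits hypermatrix and $\Delta_\gamma(P)<m_i$, then $P\subseteq M_{i+1}$.
\item $\mad_\gamma(M)=m_l=\Delta_\gamma(M_{l'})$, where $l'$ is the first index with $m_{l'}=m_l$.
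\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Delta_\gamma(M_i)\ge m_i$, Lemma~\ref{weights}(1) shows that each step deletes an orbit. Hence $l<\mu$.

We prove (1) by induction on $i$. As $\Delta_\gamma(P)<m_i\le m_{i-1}$, we have $P\subseteq M_i$. Each $x\in P$ satisfies $w_{M_i}(x)\le w_P(x)\le\Delta_\gamma(P)<m_i$. Since $P$ is a union of orbits, none of its points is deleted.

Taking $i=l$ in (1) gives $\mad_\gamma(M)\ge m_l$. The value $m_l$ is attained by $M_{l'}$, so (2) follows.
\end{proof}

\begin{example}
Take $q=2$ and $(r_1,r_2,r_3)=(3,3,5)$. The hypermatrix of \cite[Example 23]{BBS} is $M=\{(1,1),(2,2)\}\times\Z_5$, and there the computation branches into two further hypermatrices. The points $(2,2,c)$ have the largest weight, $2\cdot3\cdot1=6$, and each of the three orbits contains one of them. Thus $M_1=\emptyset$ and $\mad(M)=6$ after one evaluation.
\end{example}

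\subsection{The running time}

From now on $\gamma$ is $g$ or $g^+$. We shall share the work among all the terms of the chain.

A \emph{face} is a product $F=F_1\times\dots\times F_s$ in which each $F_k$ is either a singleton or $\Z_{r_k}$. In the second case $k$ is \emph{free}, and fixing its value to $b$ gives a \emph{child} $F(k,b)$ of $F$. A face has at most $s$ parents. We set
\[
W(F)=\Big\{\prod_{k\text{ free in }F}g_k\ :\ 1\le g_k\le r_k\Big\},\qquad \Gamma=\sum_F|W(F)|.
\]
Dynamic programming over faces is standard for Boolean functions \cite{Aaronson}, and our propagation of marks follows the linear time algorithm for Horn formulas \cite{DG}.

\emph{Algorithm.} We keep a set $P$, initially $M$, and the sets $S(F,k)=\{b:F(k,b)\cap P\neq\emptyset\}$. Pairs $(F,w)$ with $w\in W(F)$ may receive a permanent mark. In rounds $m=n,n-1,\dots,1$, we mark $(I,m)$ if $m\in W(I)$, and then we apply the following operations until they change nothing.
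\begin{itemize}
\item[(a)] If $b\in S(F,k)$, $w\in W(F(k,b))$ and the pair $\big(F,\gamma(S(F,k),b)\,w\big)$ is marked, then mark $(F(k,b),w)$.
\item[(b)] If $x\in P$ and $(\{x\},1)$ is marked, then delete the points of $Q(x)$ from $P$.
\end{itemize}
When $P$ becomes empty, we return the number $m$ of the current round.

\begin{lemma}
The algorithm returns $\mad_\gamma(M)$.
\end{lemma}

\begin{proof}
A flag amounts to a chain of faces from $I$ to a point of $P$, each a child of the preceding one. The step from $F$ to $F(k,b)$ has factor $\gamma(S(F,k),b)$, which does not decrease while $F(k,b)$ meets $P$. By induction on the marks, the following holds during round $m$: if $(F,w)$ is marked and $F$ meets $P$, then some chain from $I$ to $F$ has factors with product at least $m/w$. Hence (b) is applied only when $w_P(x)\ge m$.

Let $P^*$ attain $m^*=\mad_\gamma(M)$. As long as $P^*\subseteq P$, its points satisfy $w_P(x)\le m^*$. So no point of $P^*$ is deleted in a round $m>m^*$.

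Suppose that $P\neq\emptyset$ at the end of round $m^*$. As $P$ is an orbits hypermatrix, it has a flag of weight $w\ge m^*$, at a point $x$ say. The pair $(I,w)$ has been marked, and (a) carries the mark along the flag to $(\{x\},1)$. Then (b) still applies, a contradiction.
\end{proof}

\begin{lemma}
The algorithm can be run in time $O(s\Gamma)$.
\end{lemma}

\begin{proof}
Fix $F$ and a free coordinate $k$. Let $W'=W(F(k,b))$, which does not depend on $b$. It suffices to spend time $O(r_k|W'|)$ on $(F,k)$, because each face has at most $s$ parents. The remaining work, namely running through the rounds and listing the deleted orbits, takes time $O(sn)$.

We first tabulate the products $jw$ with $1\le j\le r_k$ and $w\in W'$, and we list the factorizations of this form of each element of $W(F)$. One scratch array of length $n$ serves for all these tables. We store $S(F,k)$ as a cyclic doubly linked list, and we also keep its elements in buckets according to their gaps. When a face ceases to meet $P$, it is removed from the lists of its parents. Each removal takes constant time and changes at most one gap. Hence at most $2r_k$ pairs $(b,j)$ ever occur in which $b$ has gap $j$.

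Let $\gamma=g$. An instance of (a) becomes applicable only through a new mark or a new gap. When a pair with face $F$ is marked, we run through the factorizations $jw$ of its value, and we mark $(F(k,b),w)$ for each $b$ in bucket $j$. When $b$ acquires the gap $j$, we run through $w\in W'$ and test whether $(F,jw)$ is marked. Each factorization is visited once, and each triple $(b,j,w)$ is visited at most twice. The cost is $O(r_k|W'|)$.

Let $\gamma=g^+$. All children share the factor $j=g^+(S(F,k))$, which is updated in constant time and changes fewer than $r_k$ times. We test the pairs $(F,jw)$ after new marks and after changes of $j$, as above. The first time the test succeeds for $w$, we mark $(F(k,b),w)$ for all $b\in S(F,k)$. This need not be repeated, since $S(F,k)$ only shrinks. The cost is again $O(r_k|W'|)$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{time}
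For an orbits hypermatrix $M\neq\emptyset$, the numbers $\mad(M)$ and $\msd(M)$ can be computed in time
\[
\min\big\{O(s2^sn),\ n^\rho(\log n)^{O(1)}\big\}.
\]
For a nonzero abelian code $C$ of length $n$, the numbers $d^*(C)$ and $sd^*(C)$ can be computed in time $\min\{O(s2^sn^2),\,n^{2+o(1)}\}$.
\end{theorem}

\begin{proof}
Let $R\ge1$ be an integer. A product of at most $s$ integers from $\{1,\dots,R\}$ is determined by the multiplicities of $2,\dots,R$. So $|W(F)|$ is at most $(s+1)^{R-1}$ times the product of those $r_k>R$ with $k$ free. Summing over the faces gives
\begin{equation}\label{Gamma}
\Gamma\le(s+1)^{R-1}\prod_{r_k\le R}(r_k+1)\prod_{r_k>R}2r_k .
\end{equation}
With $R=1$ we get $\Gamma\le2^sn$. Next, $r+1\le r^\rho$ for $r\ge p$, and $2r\le r^{5/4}\le r^\rho$ for $r\ge16$. So $R=15$ gives $\Gamma\le(s+1)^{14}n^\rho$. Since $s\le\log_2n$, the first assertion follows.

For the second, we run the algorithm on each $M^a$. There are at most $\prod_k(r_k-1)$ of them, and at most $\log n/\log R$ of the $r_k$ exceed $R\ge2$. By (\ref{Gamma}), the total time is $O\big(s(s+1)^{R-1}2^{\log n/\log R}n^2\big)$. This is $n^{2+o(1)}$ for $R=1+\lceil\sqrt{\log n}\,\rceil$.
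\end{proof}

\begin{remark}
For fixed $s$ the bound $O(n)$ is optimal. If every $r_k$ divides $q-1$, then $\mad(I)=1$, while $\mad(I\setminus\{x\})\ge2$ for each $x$ by Lemma~\ref{weights}(4). Thus every entry has to be read.
\end{remark}

\section{The exponents $\rho$ and $2$}

In this section we encode search problems as hypermatrices. Tight reductions have customarily started from satisfiability with clauses of bounded width. The closest example is the bound $3^s$ of Komarath and Saurabh \cite{KS} for hazards in circuits, which, like our first reduction, represents assignments by subcubes. Subexponential algorithms for bounded width have now been announced (\cite{OpenAI}, see also \cite{Chukhin}), so we start from two other problems.

The first is the hyperclique problem \cite{LVW}, in the following form, which we call $\mathrm{Clique}(h,\kappa)$. Let $N=2^L$. For each $h$-subset $\sigma$ of $\{1,\dots,\kappa\}$ we are given a table $E_\sigma:(\Z_2^L)^\sigma\to\{0,1\}$. The instance is \emph{positive} if some $b_1,\dots,b_\kappa\in\Z_2^L$ give the value $1$ in every table. The second problem is satisfiability of formulas in conjunctive normal form, with no restriction on the width or the number of clauses.

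\subsection{Fixed roots of unity}

Let $A$ be a subspace of $\Z_p^t$. An \emph{information set} is a set $T$ of coordinates onto which $A$ projects bijectively. A \emph{probe} of $A$ is a face $\tau$ whose fixed coordinates form an information set. It meets each coset $A+c$ in exactly one point, denoted by $\tau(c)$.

We first show that a probe can carry almost $t\log_2(p+1)$ bits, each of which can be read at one point. The use of cosets recalls coding for memories with defects \cite{KT}.

\begin{lemma}\label{gadget}
For every $\varepsilon>0$ there are integers $t,\nu\ge1$ with $(p+1)^t\le2^{(1+\varepsilon)\nu}$, a subspace $A_0\subseteq\Z_p^t$, vectors $c_1,\dots,c_\nu$ and maps $f_1,\dots,f_\nu:\Z_p^t\to\Z_2$ such that
\[
\Phi(\tau)=\big(f_1(\tau(c_1)),\dots,f_\nu(\tau(c_\nu))\big)
\]
maps the probes of $A_0$ onto $\Z_2^\nu$.
\end{lemma}

\begin{proof}
Let $t$ be large, and choose $d$ with $\binom td p^{t-d}\ge(p+1)^t/(t+1)$. A random square matrix over $\Z_p$ is invertible with probability greater than $1/4$. Hence some $d\times t$ matrix has at least a quarter of its maximal minors nonzero. Its kernel $A_0$ has $\Lambda\ge(p+1)^t/(4t+4)$ probes, each with $p^d$ points. Put $\nu=\lfloor\log_2\Lambda\rfloor$, which is of order $t$.

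Choose the $c_v$ and the $f_v$ uniformly and independently. For probes $\tau,\tau'$ put $\theta=|\tau\cap\tau'|/p^d$. Then $\tau(c_v)=\tau'(c_v)$ with probability $\theta$, so $\Phi(\tau)=\Phi(\tau')$ with probability $((1+\theta)/2)^\nu$.

Fix $\tau$. If $\tau'\ne\tau$, then $\theta\le1/2$. If $\theta=p^{-i}$, then $\tau'$ is obtained from $\tau$ by fixing $i$ coordinates and freeing $i$ others, in at most $(pt^2)^i$ ways. Thus only $2^{O(\log^2t)}$ probes have $\theta>1/\nu$. The expected number of $\tau'$ with $\Phi(\tau')=\Phi(\tau)$ is therefore at most
\[
1+2^{O(\log^2t)}(3/4)^\nu+e\Lambda2^{-\nu}<8 .
\]
So some choice has at most $8\Lambda$ ordered pairs with equal images. By the Cauchy--Schwarz inequality, the image of $\Phi$ then has at least $\Lambda/8\ge2^\nu/8$ elements.

Since $2^\nu(7/8)^{8\nu}<1$, some $8\nu$ translates of this image cover $\Z_2^\nu$. Append $t'=\lceil\log_p8\nu\rceil$ coordinates, replace $A_0$ with $A_0\times\Z_p^{t'}$, and extend the $c_v$ by zeros. A probe fixes the new coordinates to arbitrary values, and every $\tau(c_v)$ displays them. We let these values name a translation vector, and we add its $v$-th bit to $f_v$. The new map $\Phi$ is onto. Finally, $(p+1)^{t+t'}\le2^\nu t^{O(1)}$, which is at most $2^{(1+\varepsilon)\nu}$ for large $t$.
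\end{proof}

One coset shows only one of the $\nu$ bits. To get around this we use a product of parity codes as a batch code, following \cite{IKOS}.

\begin{lemma}\label{batch}
Let $\kappa=\nu\lambda^h$. Consider $(\lambda+1)^h$ buckets, each holding $\nu$ items from $\Z_2^L$. An instance of $\mathrm{Clique}(h,\kappa)$ gives $J$ tests, with $J\geq2$ independent of $L$, such that each test reads at most one item from each bucket, and the instance is positive if and only if some filling of the buckets passes all the tests.
\end{lemma}

\begin{proof}
Index the buckets by $\{0,\dots,\lambda\}^h$. For each $v\le\nu$ and each line of this grid parallel to an axis, one test checks that the $v$-th items on the line have sum zero. Subject to these tests, the $\kappa$ items in the buckets $\{1,\dots,\lambda\}^h$ are arbitrary and determine the others. We take them as $b_1,\dots,b_\kappa$.

An item in bucket $i$ is the sum of the corresponding items on any of the $h$ lines through $i$, punctured at $i$. A line parallel to an axis meets at most one of these punctured lines, because points on two different ones differ in two coordinates. So, for any $h$ items, we can choose pairwise disjoint punctured lines one after another. The test for $\sigma$ recovers its $h$ arguments in this way and consults $E_\sigma$.
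\end{proof}

The next lemma is the heart of the reduction. Split the coordinates of a space $Y$ over $\Z_p$ into blocks. Let $A\neq0$ be a subspace of codimension $D$ that is a product of subspaces, one on each block. For $1\le j\le J$, where $J\ge2$, let $H_j$ be a subset of a coset $A+u_j$ such that \emph{any two points of $H_j$ differ in at least two blocks}. Put $u_{j+J}=u_j$ and $H_{j+J}=H_j$. Take new coordinates $z_0,\dots,z_{2J}$ over $\Z_p$, with unit vectors $e_j$ and all-one vector $\mathbf 1$, and define
\begin{equation}\label{layers}
M=(A\times\{\mathbf 1\})\ \cup\ \bigcup_{j=1}^{2J}\big((A+u_j)\setminus H_j\big)\times\{e_j\},\qquad\delta=p^{D+2J+1}.
\end{equation}
We call these pieces the \emph{layers} $0,1,\dots,2J$.

\begin{lemma}\label{switch}
If some probe $\tau$ of $A$ has $\tau(u_j)\in H_j$ for all $j$, then $d^*(P)\ge\delta$ for every nonempty $P\subseteq M$. Otherwise, $sd^*(M)<\delta$.
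\end{lemma}

\begin{proof}
Suppose that $\tau$ exists. If $P$ contains layer $0$, then the face $\tau\times\Z_p^{2J+1}$ contains exactly one point of $P$. Putting its fixed coordinates first gives a flag of weight at least $\delta$.

If $P$ does not contain layer $0$, let $j$ be the first layer that $P$ meets. Begin a flag with $z_j=1$, which has factor at least $p-1$ and singles out layer $j$. The other $z$-coordinates then have factor $p$. What remains is a nonempty proper subset of a coset of $A$. By Lemma~\ref{weights}(4), the coordinates of an information set can be made to contribute at least $2$, and then the last $D$ coordinates have factor $p$. The weight is at least $2(p-1)p^{D+2J}\ge\delta$.

Now suppose that no such probe exists, and consider a flag of $M$ at $(x,z)$ with the rule $g^+$. Since $p\le3$, we have $g^+(S)=p+1-|S|$. Let $T$ be the set of coordinates of $Y$ that are not determined on $A$ by the preceding coordinates of $Y$. It is an information set. Let $k^*$ be its last element. In any coset of $A$, the $p$ points with prescribed values on $T\setminus\{k^*\}$ differ in one block only. So in each layer at most one of them is missing.

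Applying this to the layer of $(x,z)$, we get $S_k=\Z_p$ for $k\in T\setminus\{k^*\}$, and $|S_{k^*}|\ge p-1$. There are $D+2J+1$ coordinates outside $T$. Call such a coordinate \emph{split} if $|S_k|\ge2$, in which case its factor is at most $2p/3$. With $i$ split coordinates, the weight is at most
\[
\delta\cdot g^+(S_{k^*})\,(2/3)^i,\qquad\text{where }g^+(S_{k^*})\le2 .
\]

Let $(x,z)$ lie in layer $0$. Then $S_{k^*}=\Z_p$. The probe $\tau$ that agrees with $x$ on $T$ has $\tau(u_j)\notin H_j$ for some $j$. The point $(\tau(u_j),e_j)$ of $M$ agrees with $(x,z)$ on $T$, so $i\ge1$ by Lemma~\ref{weights}(3). The weight is less than $\delta$.

Let $(x,z)$ lie in a layer $j\ge1$, and assume that the weight is at least $\delta$. The twin layer $j\pm J$ also contains $x$, so some coordinate $z_l$ is split. Since $2(2/3)^2<1$, it is the only split coordinate, and $S_{k^*}\ne\Z_p$. Some other layer has the same value of $z_l$: layer $0$ if $l=j$, and otherwise any layer outside $\{0,j,l\}$. In the coset of that layer, take the $p$ points that agree with $x$ on $T\setminus\{k^*\}$. By Lemma~\ref{weights}(3), those present in $M$ can first differ from $(x,z)$ only at $k^*$. So the one that agrees with $x$ at $k^*$ is missing. The other $p-1$ are then present, and they give $S_{k^*}=\Z_p$. This is a contradiction.
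\end{proof}

For $p=3$ we need a device that makes $M$ a union of orbits.

\begin{lemma}\label{sym}
There are $c$ and $Z\subseteq\Z_3^c$ with $Z\cap(-Z)=\emptyset$ and $sd^*(Z)\le3^{c-2}$, such that each point of $Z$ is distinguished from all other points of $Z\cup(-Z)$ by its values on two coordinates.
\end{lemma}

\begin{proof}
Take $c=2l$ coordinates, arranged in $l$ pairs, and $l$ points. The $i$-th point equals $(1,1)$ on the $i$-th pair. On every other pair it takes, independently and uniformly, one of the seven values other than $\pm(1,1)$. This gives the first and the last property.

For large $l$ we have $49l^2(48/49)^{l-2}<1$. So we may assume that any two pairs show all $49$ combinations of the seven values. In a flag of $Z$, the first coordinate then has $S_k=\Z_3$. So does the second, unless it is paired with the first and the first has the value $-1$. In that case the third coordinate has $S_k=\Z_3$. Thus two factors always equal $1$.
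\end{proof}

\begin{theorem}\label{hard1}
Fix $q$, $h\ge2$ and $\varepsilon>0$. There are arbitrarily large $\kappa$ for which an instance of $\mathrm{Clique}(h,\kappa)$ can be transformed, in time $n(\log n)^{O(1)}$, into an orbits hypermatrix $M$ and an integer $\delta$ with the following properties. All $r_k$ equal $p$, and $n^\rho=O(N^{(1+\varepsilon)\kappa})$. If the instance is positive, then $\mad(M)\ge\delta$. Otherwise, $\msd(M)<\delta$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{gadget} with $\varepsilon/2$, and Lemma~\ref{batch} with $\lambda$ so large that $(1+\varepsilon/2)(1+1/\lambda)^h\le1+\varepsilon$. For each bucket, the space $Y$ has $L$ \emph{main} blocks $\Z_p^t$, on which $A$ equals $A_0$. It also has $tJ+1$ blocks of one coordinate each, on which $A$ is unrestricted. We group the latter as $w_1,\dots,w_J\in\Z_p^t$ and $w_0\in\Z_p$.

A probe $\tau$ of $A$ consists of a probe of $A_0$ on each main block and arbitrary values of the $w_j$. It determines a filling of the buckets: the $l$-th bits of the $\nu$ items in a bucket are given by $\Phi$ on the $l$-th block of that bucket. Every filling arises in this way.

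If test $j$ reads item $v$ of a bucket, let $u_j$ equal $c_v$ on all the blocks of that bucket. Let $u_j$ be zero elsewhere. The items read by the test are then obtained from the single point $\tau(u_j)$ by means of the maps $f_v$. Let $H_j$ consist of the points of $A+u_j$ for which
\begin{itemize}
\item the items so obtained pass test $j$;
\item $w_j$ is the sum of the main blocks;
\item the $tJ+1$ scalar coordinates have sum zero.
\end{itemize}
Changing exactly one block violates one of the last two conditions, so Lemma~\ref{switch} applies. For given probes on the main blocks, these two conditions can be met for all $j$ by choosing $w_1,\dots,w_J$ and then $w_0$. Hence a probe with all $\tau(u_j)\in H_j$ exists if and only if the instance is positive.

If $q$ is odd, orbits are single points, and we take $M$ and $\delta$ from (\ref{layers}). If $q$ is even, then $p=3$ and $q\equiv\pm1\pmod 3$. We take instead the orbits hypermatrix $M'=(M\times Z)\cup-(M\times Z)$ and $\delta'=3^{c-2}\delta$. To justify this, note that the weight of a flag in a product is the product of the weights of the two induced flags. Also, $sd^*$ is invariant under negation. So in the negative case Lemma~\ref{weights}(2) gives $sd^*(M')\le sd^*(M)\,sd^*(Z)<\delta'$.

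In the positive case, let $P\subseteq M'$ be a nonempty orbits hypermatrix. If $q\equiv-1\pmod3$, then $P=-P$, so $P$ has a point over some $z\in Z$. Put first the two coordinates that distinguish $z$. The other $c-2$ coordinates of $z$ have factor $3$, and a nonempty subset of $M$ remains. Thus $d^*(P)\ge\delta'$. If $q\equiv1\pmod3$, no symmetry is needed, and we simply keep $M$ and $\delta$.

In all cases $s=tL(\lambda+1)^h+O(1)$, so $n^\rho=(p+1)^s=O(N^{(1+\varepsilon)\kappa})$. Each entry is found with $s^{O(1)}$ operations and at most one access to a table.
\end{proof}

\subsection{Varying the roots of unity}

We now let the multipliers $a_k$ carry about half of the variables of a formula. Here $s$ is fixed, but the field depends on the instance.

\begin{theorem}\label{hard2}
Fix $m\ge2$. A formula in conjunctive normal form with $\nu$ variables and $K$ clauses can be transformed, in time $n(\log n)^{O(1)}$, into a hypermatrix $M$ and an integer $\delta$, with
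\[
s=m+3,\qquad n=O\big(K^{3m+4}\,2^{(m+1)\nu/(2m-1)}\big),
\]
such that the following holds for any $q$ congruent to $1$ modulo all the $r_k$. The code $C$ defined by $M$ has $d^*(C)\ge\delta$ if the formula is satisfiable, and $sd^*(C)<\delta$ otherwise.
\end{theorem}

\begin{proof}
\emph{Construction.} Add dummy variables and form $2m-1$ groups of $\nu_0=\lceil\nu/(2m-1)\rceil$ variables. We shall only use which assignments of each group satisfy each clause. For each $i\le m$, add a clause that is satisfied by all assignments of group $i$ and involves no other group. Number all the clauses $1,\dots,R-1$, and put $\delta=6R$ and $\beta=m2^{\nu_0}$. Take a prime $r$ with $2\delta^3\beta<r\le4\delta^3\beta$.

Choose $\beta$ nonzero elements $b\in\Z_r$, called \emph{steps}, such that the sets $B_b=\{\pm ib:1\le i\le\delta\}$ are pairwise disjoint. A greedy choice works, since each step excludes at most $2\delta^2$ candidates. Label the steps bijectively by the assignments of the first $m$ groups, one assignment of one group for each step.

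To each step $b$ attach $\delta$ consecutive nonzero values $v\in\Z_r$, with different steps receiving disjoint sets of values. For each such $v$ choose a progression $C_v\subseteq\Z_r$ of length $\delta$ and difference $b$, so that all the $C_v$ are disjoint and avoid $0$. Again a greedy choice works, since at most $\delta^3\beta$ starting points are ever excluded.

Let $Y=\Z_r\times\Z_r^m$, with points $(v,x)$, and write $|x|=\sum_l x_l$. The residues of the canonical representatives $x_1,\dots,x_{m-1}$ modulo $2^{\nu_0}$ encode an assignment of the last $m-1$ groups. Put $H_0=H_R=\{(0,x):|x|=0\}$. For a clause $j$, let $H_j$ consist of
\begin{itemize}
\item the points $(0,x)$ such that $|x|=0$ and $x$ satisfies the clause;
\item the points $(v,x)$ such that $|x|\in C_v$ and $v$ is attached to a step whose label satisfies the clause.
\end{itemize}
With two more coordinates $(z,u)\in\Z_2\times\Z_{3R}$, define
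\[
M=\big(Y\times\{(0,0)\}\big)\ \cup\ \bigcup_{j=0}^{R}(Y\setminus H_j)\times\{(1,R+j)\}.
\]
We call the first piece the \emph{full layer} and the others the layers $0,\dots,R$. The length $n=6Rr^{m+1}$ is as stated. The greedy choices take $O(r^2)$ arithmetic operations, and each entry takes time $(\log n)^{O(1)}$. All orbits are single points.

\emph{Satisfiable formulas.} Let the steps $b_1,\dots,b_m$ and a vector $x$ with $|x|=0$ encode a satisfying assignment. Let $a$ multiply the coordinate $x_l$ by $b_l$ and fix the other coordinates. Take $\emptyset\ne P\subseteq M^a$.

Suppose first that $P$ meets the layer of a clause satisfied by some $b_l$. We begin a flag by fixing $z$ and $u$ to this layer. If $P$ has a point there whose $v$ is attached to $b_l$, then the line through it in direction $x_l$ has $\delta$ consecutive holes, and we put $x_l$ last. Otherwise $\delta$ consecutive values of $v$ are missing, and we put $v$ next. In both cases $d^*(P)\ge\delta$.

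In the remaining case, the layers with $z=1$ that meet $P$ have a common hole $y\in Y$, which corresponds to $(0,x)$. There are three possibilities.
\begin{itemize}
\item If $P$ contains the full layer, it has exactly one point over $y$. Putting $z$ and $u$ last gives weight at least $6R$.
\item If $P$ meets the full layer in a nonempty proper subset, the order $z,u,Y$ gives weight at least $1\cdot3R\cdot2$, by Lemma~\ref{weights}(4).
\item If $P$ misses the full layer, take its layer with largest $u\in\{R,\dots,2R\}$. The same order gives weight at least $2\cdot2R\cdot2$.
\end{itemize}
Hence $\mad(M^a)\ge\delta$.

\emph{Unsatisfiable formulas.} Let $a$ be arbitrary, with multipliers $a_1,\dots,a_m$ on $x_1,\dots,x_m$. Call a step $b$ \emph{selected} if some $a_l$ lies in $B_b$. At most $m$ steps are selected. Call a clause \emph{open} if no selected step satisfies it. Let $P\subseteq M^a$ consist of the full layer, the layers $0$ and $R$, and the layers of the open clauses. It has two properties.

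(i) No layer of $P$ has two consecutive holes on a line of $Y$. In direction $v$, a line has at most one hole, since the $C_v$ are disjoint and avoid $0$. Two consecutive holes in direction $x_l$ would make $a_l$ a difference of two elements of some $C_v$. The step of $v$ would then be selected, and it satisfies the clause.

(ii) The layers of $P$ with $z=1$ have no common hole. Such a hole would come from a point $(0,x)$ with $x$ satisfying all open clauses. Then none of the $m$ added clauses is open, so each of the first $m$ groups has exactly one selected step. These steps and $x$ would satisfy the formula.

Consider a flag of $P$ with the rule $g^+$, and let $k^*$ be its last coordinate in $Y$. By (i), every line of $Y$ meets every layer. So the other coordinates of $Y$ have factor $1$, and $k^*$ has factor at most $2$. The layers $0$ and $R$ still occupy the positions $u\in\{R,2R\}$, because multiplication by a unit permutes this set.

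Suppose that $u$ precedes $k^*$. If $u$ also precedes $z$, then $S_u\supseteq\{0,R,2R\}$ and the weight is at most $R\cdot2\cdot2$. If $z$ precedes $u$, then $S_z=\Z_2$. The weight is then at most $3R$ if $z=0$, and at most $2R\cdot2$ if $z=1$.

Suppose that $k^*$ precedes $u$. When $k^*$ is reached, either the full layer or all the layers with $z=1$ are still available. By (ii), $S_{k^*}=\Z_r$. Also by (ii), $P$ has at least two points over each point of $Y$. By Lemma~\ref{weights}(3), the sets $S_z$ and $S_u$ are not both singletons, so the weight is less than $6R$.

Thus $\msd(M^a)\le sd^*(P)<\delta$ for every $a$.
\end{proof}

\subsection{Consequences}

The conditions $\mad(M)\ge\delta$ and $d^*(C)\ge\delta$ are increasing Boolean functions of the defining set, given by one bit for each orbit (we regard them as true when $M=\emptyset$). So we may ask for their complexity in monotone circuits, that is, circuits of binary AND and OR gates. We use the theorem of Alon and Boppana \cite{AB}: for fixed $\kappa\ge3$, a monotone circuit that detects a $\kappa$-clique in a graph on $N$ vertices has $\Omega(N^\kappa/\log^\kappa N)$ gates.

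\begin{corollary}\label{lower}
Let $0<\eta<1/4$. The following statements hold, and they also hold with $\msd$ and $sd^*$ in place of $\mad$ and $d^*$.
\begin{enumerate}
\item If, for one fixed $q$, $\mad(M)$ can be computed in time $O(n^{\rho-\eta})$, then for every $h\ge2$ there are arbitrarily large $\kappa$ such that $\mathrm{Clique}(h,\kappa)$ can be solved in time $O(N^{(1-\eta/2)\kappa})$.
\item If, for each fixed $s$, $d^*(C)$ can be computed in time $O(n^{2-\eta})$ for all $q$, then satisfiability with $\nu$ variables and $K$ clauses of any width can be decided in time $2^{(1-\eta/3)\nu}K^{O(1)}$.
\item For each fixed $q$, there are infinitely many ambient spaces and thresholds for which deciding $\mad(M)\ge\delta$ requires monotone circuits of size $n^{\rho-\eta}$. For some fixed $s$ and varying $q$, the same holds for deciding $d^*(C)\ge\delta$, with size $n^{2-\eta}$.
\end{enumerate}
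\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{hard1} with $(1+\varepsilon)(1-\eta/\rho)\le1-\eta/2$. For (2), apply Theorem~\ref{hard2} with $m$ so large that $(2-\eta)(m+1)/(2m-1)<1-\eta/3$. Suitable fields exist by Dirichlet's theorem, and only the residues of $q$ enter the input.

For (3), let every table of $\mathrm{Clique}(2,\kappa)$ be the adjacency matrix of a given graph. In Theorem~\ref{hard1}, each bit of the defining set is then a constant or a single edge variable. So a monotone circuit for $\mad(M)\ge\delta$ detects $\kappa$-cliques, and we take $\varepsilon$ small.

For the second assertion, describe $\kappa$ vertices by $\nu=\kappa L$ variables. For each pair of positions and each ordered pair of vertices, take the clause that forbids this choice. If the two vertices are adjacent, declare that every assignment of every group satisfies the clause. Then $K\le\kappa^2N^2$, and each bit of the defining set in Theorem~\ref{hard2} is again a constant or a single edge variable. Now $n=O(N^{6m+8+\kappa(m+1)/(2m-1)})$. We take first $m$ and then $\kappa$ large.
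\end{proof}

We know of no algorithms with the running times concluded in (1) and (2). Part (3) is unconditional, but it concerns a restricted model. Our algorithm iterates monotone operations, and we do not claim that it gives circuits of the same size.

\section{Applications}

\subsection{Codes of maximum dimension}

In \cite[Section VI]{BBS}, codes of highest dimension for a prescribed apparent distance are found by inspecting the orbits in examples. Weights give a general bound. The proof adapts the polynomial argument used in \cite{SSYZ} for teaching dimension.

\begin{theorem}\label{HD}
Let $1\le\delta\le n$. If $sd^*(C)\ge\delta$, and in particular if $d^*(C)\ge\delta$, then
\[
\dim C\le\big|\{(g_1,\dots,g_s):1\le g_k\le r_k,\ g_1\cdots g_s\ge\delta\}\big| .
\]
If every $r_k$ divides $q-1$, then some code with $d^*(C)\ge\delta$ attains this bound.
\end{theorem}

\begin{proof}
Choose the roots so that $\msd(M)\ge\delta$. Removing one orbit at a time, we can list the orbits of $M$ as $Q_1,\dots,Q_\mu$ so that $P_i=Q_i\cup\dots\cup Q_\mu$ has a flag of weight at least $\delta$ at a point of $Q_i$. Since $g^+(S_k)\le r_k+1-|S_k|$, this flag satisfies $\prod_k(r_k+1-|S_k|)\ge\delta$. Multiplication by $q$ preserves $P_i$ and the sizes $|S_k|$. So every $x\in Q_i$ has a flag of $P_i$ satisfying this inequality.

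Using canonical representatives, define
\[
f_x=\prod_{k=1}^s\ \prod_{b\in S_k\setminus\{x_k\}}(X_k-b)\in\mathbb Q[X_1,\dots,X_s].
\]
By Lemma~\ref{weights}(3), $f_x$ vanishes on $P_i\setminus\{x\}$, and it does not vanish at $x$. The matrix $(f_x(y))_{x,y\in M}$ is thus triangular with nonzero diagonal, so the $f_x$ are linearly independent. They lie in the span of the monomials $\prod_kX_k^{r_k-g_k}$ with $1\le g_k\le r_k$ and $\prod_kg_k\ge\delta$. This proves the bound.

For equality take $M=\{x:\prod_k(r_k-x_k)\ge\delta\}$, which defines a code of hyperbolic type \cite{GH}. At the lexicographically largest point $x$ of a nonempty $P\subseteq M$, the flag with the natural order has gaps at least $r_k-x_k$. Hence $\mad(M)\ge\delta$.
\end{proof}

\subsection{Recursive teaching dimension}

Let $q$ be odd and let all $r_k=2$. A \emph{teaching set} for $x\in P$ is a set of coordinates that distinguishes $x$ from the other points of $P$. The recursive teaching dimension $\mathrm{RTD}(M)$ is the maximum, over nonempty $P\subseteq M$, of the least size of a teaching set for a point of $P$ (see \cite{DFSZ}).

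In any flag, the coordinates with factor $1$ form a teaching set, by Lemma~\ref{weights}(3). Conversely, if a teaching set comes first, all the other coordinates have factor $2$. Therefore
\[
\mad(M)=2^{\,s-\mathrm{RTD}(M)} .
\]
So the recursive teaching dimension of a subset of $\{0,1\}^s$ can be computed in time $3^ss^{O(1)}$, and Corollary~\ref{lower}(1) applies to any improvement of the base $3$. In this case Theorem~\ref{HD} reduces to the bound of \cite{SSYZ}.

\section{Conclusion}

A chain of at most $\mu$ hypermatrices computes the minimum apparent distance in any number of variables and for any rule. For the apparent distance and the strong apparent distance, the whole computation takes optimal linear time when $s$ is fixed. The general exponents, $\rho$ for fixed roots and $2$ for all roots, are matched by reductions from exhaustive search and by lower bounds for monotone circuits. We have not proved them optimal for unrestricted algorithms. We also leave open whether the exponent $2$ can be lowered over a fixed field, or for cyclic codes.

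\end{document}
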